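\documentclass[twocolumn,prl,amsmath,amssymb]{revtex4}
\newcommand{\Tr}{\mathop{\rm Tr}}
\newcommand{\sgn}{\mathop{\rm sgn}}

\begin{document}

\title{Suppressed tunneling of unpaired atoms and unbounded growth of magnetic
Mott lobes in imbalanced Fermi gases in lattices of trapped tubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study attractive two-species fermions in a two-dimensional array of
harmonically trapped tubes, with no mean-field approximation. At strong
attraction the wave function changes sign whenever an unpaired atom passes a
pair. This sign makes the pair amplitude oscillate, and we find that it also
obstructs tunneling between tubes. For the strong-coupling Hamiltonian with $N$
pairs per tube, we prove that every integer imbalance has a magnetically
incompressible lobe reaching a tunneling strength of order at least
$N^{1/2-\varepsilon}\hbar\omega$, on arrays of any size. The lobes of a band
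insulator end at $\hbar\omega/8$. At small tunneling $t$, neighboring lobes are
separated by a fermionic window of width $8Zt$, and we derive
$Z\sim0.294/\sqrt N$. The exponent in our bound on the plateau widths is
therefore optimal.
\end{abstract}

\maketitle

The two spin populations of an ultracold Fermi gas can be set independently.
When the gas is paired, its excess atoms may sit at the nodes of an oscillating
pair amplitude, as in the Fulde-Ferrell-Larkin-Ovchinnikov (FFLO)
state~\cite{FFLO}. One dimension favors this state, and arrays of tubes formed by
a two-dimensional optical lattice have become a standard place to look for
it~\cite{Parish,Zhao,Liao,Sundar}.

Sun and Bolech~\cite{SB12} found in Bogoliubov-de Gennes (BdG) calculations that
the imbalance per tube of such an array locks to integers. The locked regions
form lobes in the plane of magnetic field $h$ and tunneling $t$, like those of
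the Bose-Hubbard (BH) model~\cite{Fisher}, and were attributed to the oscillatory
pairing. Free fermions also have lobes, however, until the transverse bandwidth
$8t$ reaches the axial level spacing $\hbar\omega$. In this paper we show that
tightly bound pairs enlarge the lobes by a factor that grows without bound with
the number of pairs. We also obtain the magnetization between the lobes at small
$t$. One input is taken from the literature at the level of an asymptotic
expansion, namely the strong-coupling description of a single tube. The results
(A)--(C) below are proved for the Hamiltonians to which they refer.

We set $\hbar$, $\omega$ and the atomic mass to one, and use the radially uniform
Hamiltonian of Ref.~\cite{SB12},
\begin{equation}
H=\sum_{r\in\Lambda}K_r-t\sum_{\langle rr'\rangle}T_{rr'} .
\label{H}
\end{equation}
Here $\Lambda$ is a finite square array, open or periodic, and $t>0$. The
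tunneling and single-tube operators are
\begin{align*}
T_{rr'}&=\sum_\sigma\int_z(\psi^\dag_{\sigma r}\psi_{\sigma r'}+{\rm H.c.}),\\
K&=\int_z\Big[\sum_\sigma\psi_\sigma^\dag
\big(-\tfrac12\partial_z^2+\tfrac12z^2-\mu_\sigma\big)\psi_\sigma\\
&\qquad\quad+g\,\psi^\dag_\uparrow\psi^\dag_\downarrow
\psi_\downarrow\psi_\uparrow\Big]+{\rm const},
\end{align*}
with $g<0$ and $\mu_{\uparrow,\downarrow}=\mu\pm h$. The constant makes the lowest
eigenvalue of $K$ zero. We write $m$ for the total imbalance
$N_\uparrow-N_\downarrow$ divided by $|\Lambda|$.

The strength of the tunneling at low energies is measured by the two-tube
quantity
\begin{equation}
\kappa=\big\|W^{-1/2}T_{rr'}W^{-1/2}\big\|,\quad W=1+K_r+K_{r'} .
\label{kappa}
\end{equation}
To see that it is finite, divide a tube into Neumann cells much shorter than
$1/|g|$. The Pauli principle then bounds the attraction by half the kinetic
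energy plus a multiple of the atom number. Hence $K$ has discrete spectrum and
the atom number is at most a multiple of $1+K$. The operators $\pm T_{rr'}$ are
bounded by the atom number of the two tubes.

At large binding energy $\epsilon_b=g^2/4$, a tube contains pairs of mass two and
unpaired $\uparrow$ atoms. Their scattering is known exactly from the Bethe
ansatz~\cite{Takahashi,Guan}. For an atom of velocity $k$ and pairs of velocities
$v,v'$, the atom-pair and pair-pair amplitudes are, up to complex conjugation,
\[
\frac{k-v+ig/2}{k-v-ig/2},\qquad\frac{v-v'+ig}{v-v'-ig},
\]
and there is no atom-pair reflection. Both tend to $-1$ as $g\to-\infty$. The
pairs thus become hard-core bosons, and an atom passes a pair with only a change
of sign. These contact conditions carry over to a trap much wider than the pair
size $1/|g|$~\cite{Guan,Backert}.

With atoms at $z_i$ and pairs at $Z_j$, a low-energy wave function is therefore
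$\prod_{ij}\sgn(z_i-Z_j)$ times a wave function of free atoms and hard-core
pairs. If $\chi$ is the field of these free atoms, the physical field reduces to
\begin{equation}
\psi_\uparrow(z)\to\chi(z)s(z),\qquad s(z)=\prod_j\sgn(z-Z_j).
\label{string}
\end{equation}
The field $\psi_\downarrow$ drops out, because it either breaks a pair or must
place an atom within $1/|g|$ of an unpaired one. The pair operator acquires the
reciprocal string $\prod_i\sgn(z-z_i)$, which is the source of the FFLO
oscillation.

The hard-core pairs map to free fermions~\cite{Girardeau}, and the map commutes
with $s(z)$. The strong-coupling Hamiltonian is thus Eq.~(\ref{H}) with
\begin{align}
K&=\sum_{n\ge0}\big[(n+\tfrac12-\mu_\uparrow)\chi_n^\dag\chi_n\nonumber\\
&\qquad\quad+(n+\tfrac12-\mu_p)d_n^\dag d_n\big]+{\rm const},\nonumber\\
T_{rr'}&=\int_z(\chi_r^\dag\chi_{r'}+{\rm H.c.})\,s_r(z)s_{r'}(z).
\label{Hinf}
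\end{align}
The atoms occupy the oscillator orbitals $\varphi_n(z)$ and the pairs occupy
$2^{1/4}\varphi_n(\sqrt2z)$. We hold $\mu_p=2\mu+\epsilon_b$ fixed with
$|\mu_p-N|\le1/2$, so that an isolated tube has $N$ pairs. Below, $C$ denotes
constants independent of $N$, $t$ and $\Lambda$.

Our first result is a criterion valid for Eq.~(\ref{H}) at every $g<0$ and for
Eq.~(\ref{Hinf}). It allows the pair number of an isolated tube to be degenerate.

(A) \emph{Let all ground states of $K$ have imbalance $M$, and let every other
imbalance cost at least $\gamma$, where $0<\gamma\le1$. If
$t\kappa\le10^{-5}\gamma$, every ground state of the array has $m=M$.}

The second is our main result.

(B) \emph{For Eq.~(\ref{Hinf}), fix an integer $M\ge0$ and $\varepsilon>0$. Then
$\kappa\le CN^{-1/2+\varepsilon}$ for $|\mu_\uparrow-M|<1/2$. Consequently, on
every array, every ground state has $m=M$ whenever}
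\begin{equation}
|\mu_\uparrow-M|\le\tfrac12-C_{M,\varepsilon}\,t\,N^{-1/2+\varepsilon}.
\label{lobe}
\end{equation}

The consequence follows from (A) with $\gamma=1/2-|\mu_\uparrow-M|$. The third
result describes the region between two lobes.

(C) \emph{In either model, let $K$ have exactly two ground states at $h=h_c$:
$|0\rangle$ with imbalance $M$, and $|1\rangle$ with one more $\uparrow$ atom.
Suppose $Z=\int_z|\langle1|\psi_\uparrow^\dag(z)|0\rangle|^2>0$. For
$h=h_c+\zeta t$, as the periodic array grows and then $t\to0$,}
\begin{equation}
m\to M+\int\!\frac{d^2k}{(2\pi)^2}\,
{\bf1}\big[\zeta+2Z(\cos k_x+\cos k_y)>0\big].
\label{window}
\end{equation}
\emph{For Eq.~(\ref{Hinf}) this applies at $\mu_\uparrow=M+1/2$ and
$|\mu_p-N|<1/2$. At fixed $M$ and large $N$,}
\begin{equation}
Z\sim\frac{[G(\frac12)G(\frac32)]^2}{\sqrt{2N}}\approx\frac{0.294}{\sqrt N},
\label{Z}
\end{equation}
\emph{where $G$ is the Barnes function.}

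The noninteger window thus has width $8Zt$ in this limit. In particular, the
power $-1/2$ in Eq.~(\ref{lobe}) cannot be lowered.

We first prove (A). Put $\eta=t\kappa$ and $K_A=\sum_{r\in A}K_r$. We claim that
on any array, with ground-state energy $E_0$, and for any set $A$ of tubes,
\begin{equation}
K_A\le2(H-E_0)+16\eta|A| .
\label{local}
\end{equation}
We use induction on the number of tubes, allowing arrays with tubes removed. Let
$A$ be nonempty, and let $H'$ and $E_0'$ refer to the array without $A$. Then
$E_0\le E_0'$, because we can fill $A$ with single-tube ground states, in which
the tunneling terms touching $A$ have zero mean.

At most $4|A|$ bonds touch $A$, and each obeys $-tT\ge-\eta W$. With $\partial A$
the outer neighbors of $A$, this gives
\[
H\ge H'+(1-4\eta)K_A-4\eta|A|-4\eta K_{\partial A}.
\]
By induction, $K_{\partial A}\le2(H'-E_0')+64\eta|A|$. Hence
$H-E_0\ge(1-4\eta)K_A-(4\eta+256\eta^2)|A|$, which implies Eq.~(\ref{local}).

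Now take a normalized ground state $\Phi$ with definite total $N_\uparrow$ and
$N_\downarrow$. Let $q_r$ be the imbalance of tube $r$ minus $M$, and suppose that
$\sum_rq_r\ne0$. Split $\Phi$ into its finitely many nonzero components $\Phi_q$
with definite $q=(q_r)$. For $q\ne q'$ put
$c_{qq'}=|\langle\Phi_q|H|\Phi_{q'}\rangle|$. This vanishes unless $q$ and $q'$
differ by the transfer of one unit across one bond.

For real $F_q$ write $F\Phi=\sum_qF_q\Phi_q$, normalized to one. The equation
$H\Phi=E_0\Phi$ gives
\[
\langle H-E_0\rangle_{F\Phi}\le{\cal D}(F)\equiv
\tfrac12\sum_{qq'}c_{qq'}(F_q-F_{q'})^2,
\]
and so
\begin{equation}
\langle K_A\rangle_{F\Phi}\le2{\cal D}(F)+16\eta|A| .
\label{shadow}
\end{equation}
Here ${\cal D}$ is the Dirichlet form of a reversible Markov chain with jump rates
$c_{qq'}/\|\Phi_q\|^2$ and stationary weights $\|\Phi_q\|^2$. This chain conserves
$\sum_rq_r$ and has no fermionic signs. We run it in its stationary state.

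Divide time into blocks of length $\tau=12/\gamma$, and call one tube during one
block a box. A box is of type 0 if $q_r$ is constant and nonzero in it, and of
type 1 if $q_r$ jumps. Within one block, prescribe disjoint sets $A_0$ and $A_1$ of
tubes of these types. This event requires $n\ge|A_1|/2$ jumps on the bonds
touching $A_1$, so its indicator is at most $w^{n-|A_1|/2}$. We take $w=500$.

The transition kernel restricted to the event is therefore dominated by
$w^{-|A_1|/2}e^{\tau L}$. The self-adjoint operator $L$ acts on functions $F$
supported where $q_r\ne0$ for all $r\in A_0$, and has the quadratic form
\[
L(F)=-{\cal D}(F)+(w-1){\sum_{qq'}}'c_{qq'}F_qF_{q'} .
\]
The prime restricts the sum to jumps on bonds touching $A_1$.

Each configuration has at most two jumps per bond. By Eq.~(\ref{kappa}) and the
Cauchy-Schwarz inequality, one bond contributes at most
$2\eta\langle W\rangle_{F\Phi}$ to the primed sum. We apply Eq.~(\ref{shadow}) to
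$A_1\cup\partial A_1$, which has at most $5|A_1|$ tubes, and find that the primed
sum is at most $16\eta{\cal D}+9\eta|A_1|$. Applied to $A_0$, the same equation
gives ${\cal D}\ge(\gamma-16\eta)|A_0|/2$. Thus
$L\le-\gamma|A_0|/4+9\eta w|A_1|$, and the kernel has norm at most
\[
(e^{-3})^{|A_0|}\,(e^{0.54}/\sqrt{500})^{|A_1|}\le0.05^{|A_0|}\,0.08^{|A_1|}.
\]
Call boxes of either type bad. Multiplying over blocks and summing over types, we
find that any $j$ given boxes are all bad with probability at most $0.13^j$.

Group the bad boxes into nearest-neighbor clusters in space and time. A jump makes
two adjacent boxes bad, and so does a nonzero $q_r$ at the boundary between two
blocks. The sum of $q_r$ over a cluster is therefore constant in time. Some
cluster starts with a nonzero sum and so never ends. It contains a self-avoiding
path of $j$ bad boxes starting in the first block, for every $j$. The probability
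of such a path is at most $|\Lambda|\,6^j\,0.13^j$, which tends to zero. This
contradiction proves (A).

We next show that the string in Eq.~(\ref{string}) is small on all low-energy
states of the pairs. Let $\Pi_E$ project onto pair excitation energies at most
$E$, with $E\ge1$ an integer. For every $0<a<1/4$ we claim that
\begin{equation}
\|\Pi_Es(z)\Pi_E\|\le C_a(E/N)^a,\qquad|z|\le N^{1/4}.
\label{OC}
\end{equation}
We may assume that $N$ is large and $E<N/10$, since $\|s\|=1$.

Put $x=\sqrt2z$ and $n_0=E+2$. In the range of $\Pi_E$, the levels $n\le N-n_0$ are
filled and the levels $n\ge N+n_0$ are empty. Let $P$ and $Q$ be the one-body
projectors onto these two sets of levels. The string acts on each pair orbital
through the orthogonal matrix
$S_{ln}=\int\sgn(x-\xi)\varphi_l(\xi)\varphi_n(\xi)\,d\xi$.

A state in the range of $\Pi_E$ is the wedge product of the filled sea $P$ with a
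remainder of the same norm. Apply $s(z)$ and project out every particle in $Q$.
This acts with the contraction $(1-Q)S$ on each factor. The remainder does not
grow, and the sea becomes a Slater determinant of squared norm
$\det[PS(1-Q)SP]$. Taking the wedge product with a Slater determinant multiplies
norms by at most the norm of that determinant. Hence
\begin{equation}
\|\Pi_Es\Pi_E\|^2\le\det(1-B^\dag B),\qquad B=QSP .
\label{det}
\end{equation}
Deleting rows and columns can only lower the singular values of $B$. We keep the
rows $l=N+p$ and columns $n=N-p'$ with $n_0\le p,p'\le N/2$, and call the result
$B$ again.

The oscillator equation gives, for $l\ne n$,
\begin{equation}
S_{ln}=\frac{\varphi_l(x)\varphi_n'(x)-\varphi_l'(x)\varphi_n(x)}{l-n}.
\label{wronskian}
\end{equation}
In our range of $n$ and $x$, the Liouville-Green approximation~\cite{Olver} reads
\begin{align*}
\varphi_n&=\sqrt{2/(\pi k_n)}\,[\cos\theta_n+O(1/N)],\\
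\varphi_n'&=-\sqrt{2k_n/\pi}\,[\sin\theta_n+O(1/N)],
\end{align*}
where $k_n(x)=\sqrt{2n+1-x^2}$ and $\theta_n=\int_0^xk_n-n\pi/2$. Since
$k_l/k_n=1+O(|l-n|/N)$, we obtain
\[
S_{ln}=\frac{2\sin(\theta_l-\theta_n)}{\pi(l-n)}+O(1/N).
\]
Up to an error of bounded Hilbert-Schmidt (HS) norm, $B$ is therefore
$-i(X-\bar X)$ with $X=U{\cal H}V^\dag$. Here ${\cal H}_{pp'}=1/[\pi(p+p')]$ is a
truncated Hilbert matrix, and $U$ and $V$ are diagonal with entries
$e^{i\theta_{N+p}}$ and $e^{i\theta_{N-p'}}$. We have $\|{\cal H}\|\le1$ and
$\|{\cal H}\|_{\rm HS}^2=O(\ell)$, where $\ell=\ln(N/n_0)$.

The terms $X$ and $\bar X$ represent the two Fermi points, and they decouple. The
increments of $2\theta_n$ are monotone and equal $-\pi+O(N^{-1/4})$. By the
Kusmin-Landau inequality~\cite{Graham}, the partial sums of $e^{2i\theta_n}$ are
bounded. Summation by parts then bounds the entries of
${\cal H}U^{\pm2}{\cal H}$ and ${\cal H}V^{\pm2}{\cal H}$ by
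$C/[(n_0+p)(n_0+p')]$. So $X^\dag\bar X$ and $X\bar X^\dag$ have bounded HS norm and
bounded trace.

In the expansion of $\Tr(B^\dag B)^k$, every mixed term contains one of these
products or its adjoint. Therefore, for each fixed $k$,
\[
\Tr(B^\dag B)^k=2\Tr{\cal H}^{2k}+O(\sqrt\ell).
\]
With another bounded HS error we replace ${\cal H}$ by the integral operator with
kernel $1/[\pi(p+p')]$ on $(n_0,N/2)$. The substitution $p=e^{\xi}$ turns it into
convolution with $1/[2\pi\cosh(\xi/2)]$ on an interval of length $\ell-\ln2$. This
kernel decays exponentially and has Fourier transform $1/\cosh\pi\nu$, so
\[
\Tr(B^\dag B)^k=\frac{\ell}{\pi}\int_{-\infty}^{\infty}
\frac{d\nu}{\cosh^{2k}\pi\nu}+O(\sqrt\ell).
\]
All terms of $-\ln\det(1-B^\dag B)=\sum_k\Tr(B^\dag B)^k/k$ are nonnegative, and
their coefficients of $\ell$ add up to
\[
-\frac1\pi\int_{-\infty}^\infty\ln\tanh^2(\pi\nu)\,d\nu=\frac12 .
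\]
Since $2a<1/2$, a fixed finite number of terms already gives
$-\ln\det\ge2a\ell-C_a$. With Eq.~(\ref{det}), this proves Eq.~(\ref{OC}).

We can now bound $\kappa$. For $|\mu_\uparrow-M|<1/2$, the oscillator energy of the
unpaired atoms in two tubes is at most $CW$, and their number $n_u$ is at most
$CW^{1/2}$. Split $T=T_{\rm in}+T_{\rm out}$ at $|z|=N^{1/4}$. The operators
$\pm T_{\rm out}$ are bounded by the number of unpaired atoms beyond that point.
This number is at most $N^{-1/2}\sum_iz_i^2\le CN^{-1/2}W$.

The inner part is a sum of $n_u$ terms. Each moves one atom to the other tube and
multiplies by $s_r(z_i)s_{r'}(z_i)$. Let $\Delta_j$ project onto
$2^j\le W<2^{j+1}$, and let $j\le k$. Because $T$ conserves $n_u$, we may bound
$n_u$ in the lower shell $j$. We use Eq.~(\ref{OC}) in each tube with
$E=2^{k+1}$, and obtain
\[
\|\Delta_jT_{\rm in}\Delta_k\|\le C\,2^{j/2}(2^k/N)^{2a}.
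\]
The factors $W^{-1/2}$ supply the weight $2^{-(j+k)/2}$. Summing over shells,
\[
\kappa\le CN^{-1/2}+CN^{-2a}\sum_{k\ge0}(k+1)\,2^{-(1/2-2a)k}.
\]
The series converges for every $a<1/4$, which proves (B).

The lobes do end at finite $t$. A state with $m=M$ has energy at least $-4tM$ per
tube. Removing all pairs costs $N^2/2+O(N)$ per tube and sets $s=1$. On a large
periodic array the atoms can then fill free bands, with energy $-t^2+O(t)$ per
tube. For large $N$ and $t\ge N$ this state lies lower. The height of each lobe is
therefore between $N^{1/2-\varepsilon}/C$ and $N$.

We turn to (C). Evaluate $K$ at $h_c$, so that the field adds
$-\zeta t\sum_rq_r$ to $H$. Let $f^\dag=|1\rangle\langle0|$, and let $P_b$ project
both tubes of a bond $b=\langle rr'\rangle$ onto their ground states. Then
$P_bT_bP_b=Z(f_r^\dag f_{r'}+{\rm H.c.})$, and the $f_r$ are fermionic.

The gap above the two ground states gives $W(1-P_b)\le C(K_r+K_{r'})$. For small
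$t$, Eq.~(\ref{kappa}) then implies
\[
\pm t(T_b-P_bT_bP_b)\le\tfrac1{16}(K_r+K_{r'})+Ct^2 .
\]
On excited states of a tube, the field term is bounded by $K_r/4$. The constants
here may depend on the tube parameters and on a bound for $|\zeta|$. Hence
$H\ge H_f-Ct^2|\Lambda|$, where
\[
H_f=-\zeta t\sum_rf_r^\dag f_r
-Zt\sum_{\langle rr'\rangle}(f_r^\dag f_{r'}+{\rm H.c.}).
\]
In $H_f$ the excited tubes act as removed sites. By eigenvalue interlacing,
removing sites cannot lower the free-fermion ground-state energy $E_f$. The
free-fermion ground state is also a trial state for $H$, so
\[
E_f-Ct^2|\Lambda|\le E_0\le E_f .
\]
Both $E_0/(t|\Lambda|)$ and $E_f/(t|\Lambda|)$ are concave in $\zeta$, and their
common limit is differentiable. Their slopes therefore converge, which is
Eq.~(\ref{window}).

For the strong-coupling Hamiltonian,
\[
Z=\int_z\varphi_M(z)^2D_N(\sqrt2z)^2,\quad D_N(x)=\det(S_{ln})_{l,n<N}.
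\]
This is positive, because $D_N$ is analytic and tends to $\pm1$ at infinity. We
first evaluate $D_N$ at $x=0$, where $S$ connects only even to odd levels. Then
$D_{2n+1}(0)=0$. By Eq.~(\ref{wronskian}), $D_{2n}(0)=(-1)^n\delta_n$, where
$\delta_n$ is the square of the determinant with entries
$\varphi_{2i}(0)\varphi_{2j+1}'(0)/(2i-2j-1)$, $0\le i,j<n$. Cauchy's determinant
formula gives
\begin{equation}
\delta_n=\prod_{j=0}^{n-1}\frac{\Gamma(j+1)^2}{\Gamma(j+\frac12)\Gamma(j+\frac32)}
\sim\frac{G(\frac12)G(\frac32)}{n^{1/4}} .
\label{cauchy}
\end{equation}

To move away from $x=0$ we use $Y=D_N'^2-D_ND_N''$. The Hankel determinants
\begin{align*}
\tau_N&=\det\Big[\int\xi^{i+j}\sgn(-\xi)e^{-\xi^2-2x\xi}d\xi\Big]_{i,j<N}\\
&=e^{Nx^2}D_N\prod_{j<N}\big(\sqrt\pi\,j!/2^j\big)
\end{align*}
obey Sylvester's identity $4\tau_{N+1}\tau_{N-1}=\tau_N\tau_N''-\tau_N'^2$. It
follows that $Y=2N(D_N^2-D_{N+1}D_{N-1})$. For either parity of $N$, therefore,
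\[
Y(0)=2N\,\delta_{\lfloor N/2\rfloor}\,\delta_{\lceil N/2\rceil}>0 .
\]

Let $P_N$ project onto the first $N$ oscillator states. It is
known~\cite{TW,FW} that for any constant $\beta$, the logarithmic $x$ derivative
$R$ of $\det(1-\beta P_N{\bf1}_{(x,\infty)})$ satisfies the Painlev\'e IV equation
\[
(R'')^2+4R'^2(R'+2N)=4(xR'-R)^2 .
\]
Our $D_N$ is the case $\beta=2$. On the interval around $0$ where $Y>0$, introduce
the smooth functions
\[
u=D_N/\sqrt Y,\quad y=x+D_ND_N'/Y,\quad\lambda=Y'/(2Y).
\]
Then $R'=-u^{-2}$, $R=\lambda+u'/u$ and $y-x=Ru^2=uu'+\lambda u^2$. The Painlev\'e
equation becomes the first of the relations
\begin{align}
&u'^2+(2N-y^2)u^2=1,\nonumber\\
&u''=-[2N-y^2-2y(y-x)]u,\nonumber\\
&\lambda'=-2y(y-x).
\label{osc}
\end{align}
The second follows by differentiating the first and using $uy'=2(y-x)u'$. We may
divide by $u'$ because $u$ is analytic and not constant, as $D_N$ is not a
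Gaussian. The third follows from $\lambda=R-u'/u$. By parity,
$y(0)=\lambda(0)=0$.

Consider $|x|\le\ln N$ with $N$ large. As long as $|y-x|\le1$ and
$|\lambda|\le1$, Eq.~(\ref{osc}) gives $|u'|\le1$ and $u^2\le1/N$. These imply
$|y-x|\le2N^{-1/2}$ and $\lambda=O(N^{-1/2}\ln^2N)$. By continuity the bounds hold
on the whole interval, and there $Y=Y(0)[1+o(1)]$.

Equation~(\ref{osc}) also gives $(uu')'=1-4Nu^2+O(\ln^2N/N)$. We integrate this
against the weight $\varphi_M^2$ and use $uu'=O(N^{-1/2})$. The weighted mean of
$u^2$ is then $[1+o(1)]/(4N)$. The region $|x|>\ln N$ contributes to $Z$ less than
any power of $1/N$, since $|D_N|\le1$. Thus $Z\sim Y(0)/(4N)$, and
Eq.~(\ref{cauchy}) yields Eq.~(\ref{Z}).

Let us compare these results with earlier work. Reference~\cite{SB12} treated even
and odd gap profiles separately, found steps of two in the imbalance, and proposed
bosonic carriers with hopping of order $t^2$. Parity-dependent couplings were
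later added to that BH description~\cite{SB14}. In the regime studied here both
parities occur in one staircase, and the steps are of one. The carriers are
fermions with hopping $Zt$, and the compressibility of Eq.~(\ref{window}) jumps to
$1/(4\pi Zt)$ at each edge. The suggestion of Ref.~\cite{SB12} that oscillatory
pairing suppresses single-particle tunneling is confirmed, in the form of an
orthogonality catastrophe~\cite{Anderson}.

For infinite tubes, Ref.~\cite{Parish} described a gapped FFLO state as a
mean-field band insulator, and Zhao and Liu~\cite{Zhao} obtained the
renormalization of the tunneling from the scaling dimension of $\psi_\uparrow$.
Our power $N^{-1/2}$ is what their flow gives for dimension $1/2+1/4$ when it is
stopped at the level spacing. That first-order argument does not establish
plateaus.

Peierls arguments for Mott gaps are due to Aizenman \emph{et al.}~\cite{ALSSY}
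and to Grover~\cite{Grover}, whose theorem gives the $m=0$ plateau of the strongly
attractive Hubbard model at any density. Yarotsky~\cite{Yarotsky} treated
relatively bounded perturbations of a unique gapped ground state. Criterion (A)
is a version of these results suited to tubes. The new ingredient is the bound on
$\kappa$, which makes the criterion apply when the bare bandwidth greatly exceeds
the single-tube gap. Our expansion in traces of the Hilbert matrix follows the
idea of Ref.~\cite{GKMO}, and the power $1/4$ in Eq.~(\ref{cauchy}) is the
familiar Fisher-Hartwig exponent of a jump~\cite{IK}.

These results suggest an experimental test, for which the lattice-modulation probe
of Ref.~\cite{SB12} could be used. At fixed small $t$, the compressible windows
should narrow as $N^{-1/2}$ when pairs are added, whereas a free-fermion band has
width $8t$ at every filling. A linear extrapolation of the edges puts the tips at
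$t\approx0.42\sqrt N\hbar\omega$. We have not proved this value, and the constant
in Eq.~(\ref{lobe}) is not optimized. Equation~(\ref{window}) also does not
exclude fractional plateaus of width $o(t)$.

The limit $\epsilon_b\to\infty$ is taken first in (B) and in Eq.~(\ref{Z}). By
(A), only two-tube quantities need to converge in this limit, so the size of the
array plays no role. We estimate that Eq.~(\ref{Hinf}) applies when
$N\hbar\omega\ll\epsilon_b$ and the Josephson energy $Nt^2/\epsilon_b$ is below
$\hbar\omega$. The calculations of Ref.~\cite{SB12}, at
$\epsilon_b=16\hbar\omega$, lie outside this range, and we make no claim about the
tips found there.

In conclusion, the magnetic lobes of a tube array exist beyond mean-field theory,
and at strong attraction they are an interaction effect. The sign that makes the
pair amplitude oscillate reduces the hopping of unpaired atoms by a factor of
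order $\sqrt N$. In the strong-coupling model, at any fixed tunneling, each plateau
therefore recovers its full single-tube width as the number of pairs grows.

\end{document}
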